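\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Rigidity of random quotients of the modular group]{A short proof that random quotients of the modular group are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kapovich and Schupp that generic $m$-relator quotients of $PSL(2,\mathbb Z)$ are isomorphism rigid, complete, one-ended and word-hyperbolic. We use a form of small cancellation in which different long subwords of the relators must be far apart in Hamming distance. This condition and one reflection argument replace graph surgery, Torelli equivalence and the counting of readable words. We also deduce the accompanying theorems on homomorphisms, on the number of isomorphism types and on incompressibility.
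\end{abstract}

\maketitle

\section{Introduction}

The study of generic groups goes back to Gromov's assertion~\cite{Grom}, proved by Ol'shanskii~\cite{Ol}, that a typical finite presentation defines a word-hyperbolic group; see~\cite{BNW} for a survey. Generic presentations also tend to be \emph{rigid}: two of them define isomorphic groups only when they differ in an obvious way. Kapovich, Schupp and Shpilrain~\cite{KSS} proved this for one-relator groups. Kapovich and Schupp~\cite{KS} then proved it for quotients of the modular group by any fixed number of relators. The corresponding result for quotients of free groups was recently obtained by Kapovich~\cite{K}, using geodesic currents together with earlier work on Nielsen equivalence.

Here we reprove the results of~\cite{KS} by a shorter and more elementary route. We first fix notation, which follows that paper.

\begin{conv}[The modular group]
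Let $M=\langle a,b\mid a^2=b^3=1\rangle\simeq PSL(2,\mathbb Z)$, and let $\eta$ be the automorphism that fixes $a$ and inverts $b$. Words are written in the letters $a,b,b^{-1}$, with $a^{-1}=a$, and $|w|$ is the length of $w$. A word is \emph{reduced} if it alternates between $a$ and the \emph{$b$-letters} $b^{\pm1}$. We identify elements of $M$ with reduced words. Let $\mathcal C$ be the set of nonempty \emph{cyclically reduced} words, that is, the single letters and the nonempty reduced words of even length.

A set $S\subseteq\mathcal C$ is \emph{symmetrized} if it is closed under inversion and cyclic permutation. For $s\in S$ let $p_S(s)$ be the greatest length of a prefix that $s$ shares with another element of $S$, or $0$ if there is none. We say that $S$ satisfies $C'(\lambda)$ if $p_S(s)<\lambda|s|$ for all $s\in S$. The free product condition $C'(\lambda)$ of~\cite[V.9]{LS} implies this one, so Theorem~\ref{A} holds with either definition.
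\end{conv}

\begin{notation}
For $\tau=(r_1,\dots,r_m)\in\mathcal C^m$ put $|\tau|=\max_i|r_i|$ and $G_\tau=M/\ncl{r_1,\dots,r_m}$. Let $R(\tau)$ be the smallest symmetrized set containing all the $r_i$. The tuples whose entries have equal lengths form the set $\mathcal T_m\subseteq\mathcal C^m$. For $X\subseteq\mathcal C^m$, the numbers of $\tau\in X$ with $|\tau|=n$ and with $|\tau|\le n$ are denoted by $\gamma(n,X)$ and $\rho(n,X)$. Constants in $O(\cdot)$ may depend on $m$.
\end{notation}

\begin{defn}[Genericity]
A subset $Y$ of $X\subseteq \mathcal C^m$ is \emph{exponentially generic} in $X$ if $\rho(n,X\setminus Y)/\rho(n,X)=O(2^{-cn})$ for some $c>0$.
\end{defn}

The main theorem is the following.

\begin{theor}[Isomorphism Rigidity]\label{A}
For each $m\ge1$ there is a set $Q_m$, exponentially generic in $\mathcal C^m$, such that $U_m=Q_m\cap\mathcal T_m$ is exponentially generic in $\mathcal T_m$ and the following statements hold for all $\tau=(r_1,\dots,r_m)\in Q_m$.
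\begin{enumerate}
\item Membership of a tuple $\sigma\in\mathcal C^m$ in $Q_m$ is decidable in time $O(|\sigma|^3)$.
\item The group $G_\tau$ is one-ended and word-hyperbolic. In it $a$ has order $2$ and $b$ has order $3$.
\item The group $G_\tau$ is complete: its center is trivial and all its automorphisms are inner.
\item Let $S\subseteq\mathcal C$ be any finite symmetrized $C'(1/8)$ set. Then $M/\ncl S\simeq G_\tau$ exactly when $R(\tau)$ equals $S$ or $\eta(S)$.
\item Let $\sigma=(s_1,\dots,s_m)\in Q_m$. Then $G_\sigma\simeq G_\tau$ exactly when, for some $\epsilon\in\{0,1\}$ and after reordering $\tau$, every $r_i$ is a cyclic permutation of $\eta^\epsilon(s_i)$ or of its inverse.
\item If $\sigma\in Q_{m'}$ with $m'\ne m$, then $G_\sigma\not\simeq G_\tau$.
\end{enumerate}
\end{theor}

In~\cite{KS} the time bound in (1) is quartic, and (6) is stated for tuples whose entries all have one common length. Our set $Q_m$ differs from the one constructed there. The other three main theorems of~\cite{KS} follow with little extra work.

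\begin{theor}[Homomorphism Rigidity]\label{B}
Let $\tau\in Q_m$.
\begin{enumerate}
\item Each homomorphism $\psi:M\to G_\tau$ is of exactly one of three kinds:
\begin{enumerate}
\item its image is cyclic of order at most $3$;
\item it is injective and not onto;
\item it is onto and not injective, and one conjugation takes $(\psi(a),\psi(b))$ to $(a,b)$ or to $(a,b^{-1})$.
\end{enumerate}
\item Let $\sigma,\tau\in U_m$ and $|\sigma|\le|\tau|$. A homomorphism $G_\sigma\to G_\tau$ either has cyclic image of order at most $3$ or is an isomorphism. The second case requires $|\sigma|=|\tau|$.
\item The group $G_\tau$ is Hopfian and co-Hopfian.
\end{enumerate}
\end{theor}

\begin{theor}[Counting Isomorphism Types]\label{C}
Let $I_m(n)$ be the number of isomorphism types among the groups $G_\tau$ with $\tau\in\mathcal T_m$ and $|\tau|=n$. As $n\to\infty$ through even values,
\[
I_m(n)\sim\frac{2^{m(n/2+1)}}{2\,m!\,(2n)^m}.
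\]
\end{theor}

For a finitely presentable group $G$, let $T_1(G)$ be the least total length of the relators in a finite presentation of $G$. This is the \emph{absolute $T$-invariant} of~\cite{KS}.

\begin{theor}[Essential Incompressibility]\label{D}
Let $J$ consist of those $\tau\in\mathcal T_m$ for which $T_1(G_\tau)\log_2T_1(G_\tau)\ge m|\tau|/24$. Then $\gamma(n,J)/\gamma(n,\mathcal T_m)\to1$ exponentially fast as $n\to\infty$ through even values.
\end{theor}

The version in~\cite{KS} gives a proportion $1-\epsilon$, with a constant that depends on $\epsilon$.

We keep the outline of~\cite{KS}, which builds on the use of torsion by Miller and Schupp~\cite{MS}. Torsion reduces the study of homomorphisms $M\to G_\tau$ to that of the maps $a\mapsto a$, $b\mapsto ubu^{-1}$. One takes $u$ as short as possible and shows that such a map is injective unless $u$ is empty. Finally one recovers the relators from their normal closure.

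The difficulty lies in the middle step. Kapovich and Schupp treat it by the method of Arzhantseva and Ol'shanskii~\cite{AO}. For long $u$ they perform surgery on a labelled graph, and control its effect through Torelli equivalence. For short $u$ they use a nonreadability condition, shown to be generic by counting words read in barbell graphs.

Our argument needs no graph moves and does not distinguish long $u$ from short $u$. The word
\[
\cdots\ a\ u\ b^{\pm1}\ u^{-1}\ a\ u\ b^{\pm1}\ u^{-1}\ \cdots
\]
is almost a mirror image of itself about each displayed letter $a$ or $b^{\pm1}$: the symmetry fails at no more than one place in six. In a random relator, the two sides of any letter disagree at about one place in four. So a relator can overlap this word substantially only by running along one copy of $u^{\pm1}$, and then $u$ can be shortened. The threshold of one place in five gives a single condition that also yields ordinary small cancellation and excludes the symmetry $\eta$. Similar Hamming conditions on overlaps are familiar from the theory of comma-free codes~\cite{Lev}.

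The auxiliary arguments adapt classical ones. Lemma~\ref{lem:torsion} is an easy case of the torsion theorem of small cancellation theory (see~\cite{McC,LS}). Proposition~\ref{prop:closure} is a special case of the free product form~\cite{KS} of a theorem of Greendlinger~\cite{Green}. Lemma~\ref{lem:FA} is a standard argument on trees~\cite{Serre}, used in a similar way in~\cite[Section~5]{MPS}; it replaces the appeals in~\cite{KS} to the theorems of Grushko and of Karrass and Solitar. Theorem~\ref{C} is deduced as in~\cite{KS}, and for Theorem~\ref{D} we recast their Kolmogorov complexity argument as a direct count.

No result of~\cite{KS} is assumed. Apart from elementary facts on free products and trees, we quote four results: the bounded differences inequality, Greendlinger's lemma for free products, the hyperbolicity of groups with Dehn presentations, and Stallings' theorem on ends.

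\section{The Generic Hamming Condition}

\begin{defn}[Windows]
Let $\tau=(r_1,\dots,r_m)\in\mathcal C^m$, and put $n=|\tau|$ and $k=\lfloor n/100\rfloor$. Consider the list of $4m$ words
\[
r_i,\quad r_i^{-1},\quad \eta(r_i),\quad \eta(r_i)^{-1}\qquad(1\le i\le m).
\]
A \emph{window} is an entry of this list together with a position in that entry. Its \emph{label} is the word of length $k$ read cyclically from that position. Windows in different entries count as different, even if the entries are equal as words. There are at most $4mn$ windows.
\end{defn}

\begin{defn}[Genericity condition]
The tuple $\tau$ belongs to $Q_m$ if
\begin{enumerate}
\item[(Q1)] $n\ge10^4$ and $|r_i|\ge0.99n$ for all $i$;
\item[(Q2)] the labels of any two different windows disagree at more than $k/5$ places.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:distinct}
If $\tau\in Q_m$, then the cyclic permutations of the $4m$ listed words are all distinct, and already differ within their first $k$ letters. In particular $p_{R(\tau)}(r)<k$ for all $r\in R(\tau)$, and $R(\tau)\cap\eta(R(\tau))=\emptyset$. Also, the $r_i$ represent $m$ different classes under cyclic permutation and inversion.

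Testing (Q2) means comparing at most $(4mn)^2$ pairs of words of length $k$. This takes time $O(n^3)$, which proves Theorem~\ref{A}(1).
\end{rem}

We use the bounded differences inequality~\cite[Lemma~1.2]{McD}. Suppose that $d$ is a function of at most $q$ independent random variables, and that changing one variable changes $d$ by at most $2$. Then
\[
\mathbb P(d\le\mathbb Ed-t)\le e^{-t^2/(2q)}\qquad(t>0).
\]

\begin{prop}\label{prop:generic}
There is $c>0$ such that $\gamma(n,\mathcal C^m\setminus Q_m)=O(2^{(m/2-c)n})$. Consequently $Q_m$ is exponentially generic in $\mathcal C^m$, and $U_m$ is exponentially generic in $\mathcal T_m$.
\end{prop}

\begin{proof}
For even $l>0$ there are $2^{l/2+1}$ words of length $l$ in $\mathcal C$. So $O(2^{mn/2})$ tuples have $|\tau|=n$, and $O(2^{mn/2-n/200})$ of them violate (Q1).

Now fix lengths $|r_i|$ that satisfy (Q1), and fix which of the $r_i$ begin with $a$. In a uniformly random tuple with these data, the exponents of the $b$-letters are independent uniform signs. Fix two different windows, and let $d$ be the number of places at which their labels disagree.

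If exactly one label begins with $a$, then $d=k$. Otherwise the labels have their $b$-letters at the same places, and there are at least $(k-1)/2$ such places. If the windows start at the same letter of the same $r_i$ and run in the same direction, then one label is the $\eta$-image of the other, and $d\ge(k-1)/2>k/5$.

In the remaining cases there are at most two places at which both windows read the same position of the same $r_i$. Indeed, such places require the windows to run around $r_i$ in opposite directions, and they then solve a congruence $2x\equiv\text{const}\pmod{|r_i|}$. At every other place holding $b$-letters we compare two independent signs. Since $k\ge100$,
\[
\mathbb Ed\ge\frac12\Big(\frac{k-1}2-2\Big)\ge\frac k5+\frac k{40}.
\]
The number $d$ depends on at most $2k$ signs, and each sign affects at most one place in each label. Hence $\mathbb P(d\le k/5)\le e^{-k/6400}$. So (Q2) fails with probability at most $(4mn)^2e^{-k/6400}$, which proves the estimate.

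Take $c<1/2$ and sum over lengths to get $\rho(n,\mathcal C^m\setminus Q_m)=O(2^{(m/2-c)n})$. Both genericity claims follow, since $\rho(n,\mathcal C^m)\ge\rho(n,\mathcal T_m)\ge2^{mn/2}$ for $n\ge2$.
\end{proof}

\section{Subgroups generated by conjugates of $a$ and $b$}

We need the following form of~\cite[Theorem~V.9.3]{LS}.

\begin{thm}[Greendlinger's Lemma]\label{thm:GL}
Let $0<\lambda\le1/6$, and let $S\subseteq\mathcal C$ be a symmetrized set with $p_S(s)+2<\lambda|s|$ for all $s\in S$. Then every nonempty reduced word in $\ncl S$ contains, as a subword, a prefix $v$ of some $s\in S$ with $|v|>(1-3\lambda)|s|$.
\end{thm}

The term $+2$ accounts for the conventions of~\cite{LS}, where a piece may begin or end with one half of a split letter $b^{\pm1}=b^{\mp1}b^{\mp1}$. Deleting the two end letters of such a piece leaves a common prefix of two different elements of $S$. Our hypothesis therefore implies $C'(\lambda)$ in the sense of~\cite{LS}.

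\begin{conv}
In this section and the next, $\tau\in Q_m$ is fixed, with $n=|\tau|$ and $k=\lfloor n/100\rfloor$. Write $R=R(\tau)$, $N=\ncl R$ and $G=M/N$, and let $\pi:M\to G$ be the quotient map. A word is \emph{geodesic} if no shorter word represents the same element of $G$. Subwords and inverses of geodesic words are geodesic. A subword of an element of $R$ is not geodesic if its length exceeds $n/2$.
\end{conv}

\begin{lem}\label{lem:long}
The set $R$ satisfies $C'(1/50)$. Every nonempty reduced word in $N$ contains a prefix $v$ of some $r\in R$ with $|v|>0.9n$. In particular, an element of $N$ of length at most $0.9n$ is trivial in $M$.
\end{lem}

\begin{proof}
By Remark~\ref{rem:distinct} and (Q1), $p_R(r)+2\le k+1<|r|/50$ for all $r\in R$. Theorem~\ref{thm:GL} gives $|v|>0.94|r|>0.9n$.
\end{proof}

Thus $a$ and $b$ have orders $2$ and $3$ in $G$. The next statement is the heart of the proof. It corresponds to the Subgroup Theorem of~\cite{KS}.

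\begin{prop}[Subgroup Theorem]\label{prop:main}
For $h\in G$ define $\psi_h:M\to G$ by $\psi_h(a)=a$ and $\psi_h(b)=hbh^{-1}$. If $h$ is not of the form $a^ib^j$, then $\psi_h$ is injective.
\end{prop}

\begin{proof}
Replacing $h$ by $a^ihb^j$ only conjugates $\psi_h$. So we may assume that $h$ is represented by a word $u$ which is shortest among all words representing elements of $\langle a\rangle h\langle b\rangle$. Then $u$ is nonempty and geodesic, begins with a $b$-letter and ends with $a$. In particular $|u|\ge2$.

Suppose that $\ker\psi_h\ne1$. The kernel contains no single letter, so after conjugation it contains a word $ab^{\epsilon_1}\cdots ab^{\epsilon_t}$ with $t\ge1$ and $\epsilon_j=\pm1$. Hence the reduced word
\[
w=\underline a\ u\ \underline{b^{\epsilon_1}}\ u^{-1}\ \underline a\ u\ \underline{b^{\epsilon_2}}\ u^{-1}\cdots\ \underline a\ u\ \underline{b^{\epsilon_t}}\ u^{-1}
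\]
lies in $N$. Call the underlined letters \emph{hinges}.

By Lemma~\ref{lem:long}, $w$ contains a prefix $v$ of some $r\in R$ with $|v|>0.9n$. Remove $k$ letters from each end of $v$. What remains is longer than $n/2$, so it is not geodesic. It therefore does not lie inside a copy of $u^{\pm1}$, and must contain a hinge $z$. Thus $v$ has a subword $xzy$ with $|x|=|y|=k$.

Now read outwards from $z$ in both directions. The words $x^{-1}$ and $y$ both follow the pattern
\begin{align*}
&u*u^{-1}\,a\,u*u^{-1}\,a\,u*\cdots&&\text{if } z=a,\\
&u^{-1}\,a\,u*u^{-1}\,a\,u*\cdots&&\text{if } z=b^{\pm1},
\end{align*}
where each $*$ stands for an unspecified $b$-letter. They can disagree only at the stars, which occur once every $2|u|+2\ge6$ places. So they disagree at no more than $\lceil k/6\rceil\le k/5$ places. But for some $i$, one of $y,x^{-1}$ labels a window in $r_i$ and the other labels a window in $r_i^{-1}$. This contradicts (Q2).
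\end{proof}

\section{Rigidity of the quotients}

\begin{lem}\label{lem:torsion}
Every nontrivial element of finite order in $G$ is conjugate to $a$ or to $b^{\pm1}$, and $ab$ has infinite order.
\end{lem}

\begin{proof}
Let $w\in\mathcal C$ with $|w|\ge2$, and suppose that $w^t\in N$ for some $t\ge1$. The word $w^t$ is reduced, so it contains a subword $v$ as in Lemma~\ref{lem:long}. If $|w|\le|v|-k$, then the subwords of $v$ of length $k$ that start at positions $1$ and $|w|+1$ are equal. They label different windows, contrary to (Q2). Hence $|w|>|v|-k>n/2$, and so $w\ne ab$.

Moreover, the first $\min(|v|,|w|)>n/2$ letters of $v$ begin a cyclic permutation of $w$, which is therefore not geodesic. A shortest word representing a nontrivial conjugacy class of $G$ lies in $\mathcal C$ and has only geodesic cyclic permutations. If the class has finite order, that word must be a single letter.
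\end{proof}

\begin{lem}\label{lem:FA}
Every action of $G$ on a tree without inversions fixes a vertex. The group $G$ is one-ended and word-hyperbolic, and $G\not\simeq M$.
\end{lem}

\begin{proof}
Since $a$ and $b$ have finite order, their fixed subtrees are nonempty. Suppose that these are disjoint, and let $I$ be the shortest path between them. Then $aI$ meets $I$ only at one endpoint, while $bI$ and $b^{-1}I$ meet $I$ only at the other. Write $r_1=x_1\cdots x_l$. As the letters alternate, the segments
\[
I,\quad x_1I,\quad x_1x_2I,\quad\dots,\quad x_1\cdots x_lI
\]
join end to end in a path without backtracking. Thus $r_1I\ne I$, although $r_1=1$ in $G$. So $a$ and $b$ have a common fixed vertex.

The free product $M$ acts on its Bass--Serre tree without a fixed vertex, so $G\not\simeq M$. By Stallings' theorem~\cite{St}, a finitely generated group with more than one end also acts on a tree without inversions and without a fixed vertex. Since $G$ is infinite by Lemma~\ref{lem:torsion}, it has exactly one end.

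Finally, Lemma~\ref{lem:long} shows that $a^2$, $b^3$ and $R$ give a Dehn presentation: a nonempty word that is trivial in $G$ is either unreduced or contains more than half of an element of $R$. Groups with finite Dehn presentations are word-hyperbolic~\cite[Theorem~III.$\Gamma$.2.6]{BH}.
\end{proof}

\begin{thm}\label{thm:hom}
Let $\psi:M\to G$ be a homomorphism. Then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\psi(M)$ has order at most $3$;
\item[(b)] $\psi$ is injective and not onto;
\item[(c)] $\psi=\iota\circ\pi\circ\eta^\epsilon$ for some inner automorphism $\iota$ of $G$ and some $\epsilon\in\{0,1\}$.
\end{enumerate}
In case \textup{(c)}, $\psi$ is onto and has the nontrivial kernel $\eta^\epsilon(N)$.
\end{thm}

\begin{proof}
If $\psi$ kills $a$ or $b$, we are in case (a). Otherwise Lemma~\ref{lem:torsion} shows that $\psi(a)$ is conjugate to $a$ and $\psi(b)$ to $b^{\pm1}$. After conjugating, and precomposing with $\eta$ if necessary, we have $\psi=\psi_h$ for some $h\in G$. If $h=a^ib^j$, then $\psi_h$ is $\pi$ followed by conjugation by $a^i$, which gives (c). If not, then $\psi_h$ is injective by Proposition~\ref{prop:main}, and it is not onto since $G\not\simeq M$. The cases exclude one another because $M$ and $G$ are infinite.
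\end{proof}

\begin{cor}\label{cor:hom}
Let $\sigma\in\mathcal C^m$ with $|\sigma|\le n$, and let $\alpha:G_\sigma\to G$ be a homomorphism whose image has more than three elements. Then, for some $\epsilon\in\{0,1\}$, the map $\alpha$ is induced by $\eta^\epsilon$ up to conjugation, and $\eta^\epsilon(R(\sigma))\subseteq R$. In particular, an endomorphism of $G$ is inner or has image of order at most $3$.
\end{cor}

\begin{proof}
The composite $M\to G_\sigma\to G$ is not injective, so it falls under case (c) of Theorem~\ref{thm:hom}. Hence every $w\in\eta^\epsilon(R(\sigma))$ lies in $N$. By Lemma~\ref{lem:long}, some cyclic permutation $w'$ of $w$ shares a prefix longer than $0.9n$ with some $r\in R$. Then $r^{-1}w'\in N$ has length less than $0.2n$ and is therefore trivial. So $w\in R$. When $\sigma=\tau$, Remark~\ref{rem:distinct} forces $\epsilon=0$.
\end{proof}

\begin{prop}\label{prop:closure}
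If $S\subseteq\mathcal C$ is a symmetrized $C'(1/8)$ set and $\ncl S=N$, then $S=R$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:long}, every $s\in S$ has $|s|>0.9n\ge9000$. Hence $p_S(s)+2<|s|/7$, and Theorem~\ref{thm:GL} applies to $S$ with $\lambda=1/7$.

Let $r\in R$. Some cyclic permutation $r'$ of $r$ then shares a prefix $v$ with some $s\in S$, where $|v|>4|s|/7$. The element $s^{-1}r'\in N$ has length at most
\[
|r|+|s|-2|v|<n-\frac{|s|}7<0.9n,
\]
so it is trivial. Thus $r'=s$, and $R\subseteq S$.

Conversely, let $s\in S$. By Lemma~\ref{lem:long}, some cyclic permutation $s'$ of $s$ shares a prefix longer than $0.9n\ge0.9|r|$ with some $r\in R$. Both words lie in $S$, so $C'(1/8)$ gives $s'=r$. Thus $s\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Genericity is Proposition~\ref{prop:generic}, and (1) is in Remark~\ref{rem:distinct}. Part (2) follows from Lemmas~\ref{lem:long} and~\ref{lem:FA}.

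(3) Automorphisms of $G$ are inner by Corollary~\ref{cor:hom}. If $h$ is central, then $\psi_h=\pi$ is not injective, so $h=a^ib^j$ by Proposition~\ref{prop:main}. The commutators of this word with $a$ and $b$ lie in $N$ and have length at most $6$, so they are trivial in $M$. As $M$ has trivial center, $h=1$.

(4) If $R=\eta^\epsilon(S)$, then $\eta^\epsilon$ induces an isomorphism. Conversely, an isomorphism $M/\ncl S\to G$ gives an epimorphism $M\to G$ with kernel $\ncl S$. Theorem~\ref{thm:hom} shows that $\ncl{\eta^\epsilon(S)}=N$ for some $\epsilon$. Proposition~\ref{prop:closure} then gives $\eta^\epsilon(S)=R$.

(5) and (6) Let $\sigma\in Q_{m'}$. By Lemma~\ref{lem:long} applied to $\sigma$, the set $R(\sigma)$ satisfies $C'(1/8)$. So by (4), $G_\sigma\simeq G_\tau$ exactly when $R(\tau)=\eta^\epsilon(R(\sigma))$ for some $\epsilon$. By Remark~\ref{rem:distinct}, these two sets consist of $m$ and $m'$ classes under cyclic permutation and inversion, with one class for each entry. They are equal exactly when $m=m'$ and the classes match as described in (5).
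\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (1) is Theorem~\ref{thm:hom}, and (3) follows from the last assertion of Corollary~\ref{cor:hom}. For (2), suppose that the image has more than three elements. Corollary~\ref{cor:hom} gives $\eta^\epsilon(R(\sigma))\subseteq R(\tau)$, so $|\sigma|=|\tau|=n$. Both sets have $2mn$ elements, so they are equal. Hence the homomorphism induced by $\eta^\epsilon$ is an isomorphism.
\end{proof}

\section{Counting isomorphism types}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $n$ be even and put $D_n=2\,m!\,(2n)^m$. Given $\tau\in U_m$ with $|\tau|=n$, there are $D_n$ ways to apply $\eta^0$ or $\eta^1$, reorder the entries, and replace each entry by a cyclic permutation of itself or its inverse. These operations merely permute the windows, so the resulting tuples lie in $U_m$. They are distinct by Remark~\ref{rem:distinct}. By Theorem~\ref{A}(5), they are all the tuples in $U_m$ that define a group isomorphic to $G_\tau$. Therefore
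\[
\frac{\gamma(n,U_m)}{D_n}\le I_m(n)\le\frac{\gamma(n,U_m)}{D_n}+\gamma(n,\mathcal T_m\setminus U_m).
\]
By Proposition~\ref{prop:generic}, the last term is exponentially small compared with $\gamma(n,\mathcal T_m)=2^{m(n/2+1)}$. Since $D_n$ is a polynomial in $n$, the result follows.
\end{proof}

\section{Incompressibility and the $T$-invariant}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $n$ be large and even, and let $T\ge2$ be the largest integer with $T\log_2T<mn/24$. If $\tau\in U_m\setminus J$ and $|\tau|=n$, then $G_\tau$ has a presentation by nonempty relators of total length at most $T$. Every generator occurs in some relator, because $G_\tau$ is generated by torsion elements and cannot map onto $\mathbb Z$. So there are at most $T$ generators, and the list of relators determines the presentation.

With commas and trailing blanks, this list is a string of length $2T$ in $2T+2$ symbols. Hence these groups $G_\tau$ fall into at most
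\[
(2T+2)^{2T}\le T^{6T}<2^{mn/4}
\]
isomorphism types. By the previous section, each type accounts for at most $D_n$ tuples of $U_m$. Thus
\[
\gamma(n,\mathcal T_m\setminus J)\le D_n2^{mn/4}+\gamma(n,\mathcal T_m\setminus U_m),
\]
and both terms are exponentially small compared with $\gamma(n,\mathcal T_m)$.
\end{proof}

\end{document}
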